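# Confinement at every coupling and complex branch points in ladder QED2+1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We continue the Euclidean solution of the ladder gap equation of QED2+1 to Minkowski space exactly. For every coupling and bare mass $m\ge0$ the electron propagator is analytic on the whole real axis. It has complex square-root branch points and violates reflection positivity. The absence of a mass shell extends to all covariant gauges $\xi\ge0$. With a dressed photon $D$ it holds at all couplings if and only if $\int_0^\infty D(q)\,dq=\infty$. For $e^2\le m$ we prove that the cut plane contains exactly one pair of branch points, and we locate it at weak coupling. We also solve the Temporal Euclidean equation for $e^2\le\pi m/2$.

## I. Introduction

A quark whose propagator has no singularity at real momentum cannot go on shell. Whether the Schwinger-Dyson equations (SDEs) produce such a propagator is hard to decide in QCD. Electrodynamics in 2+1 dimensions, which has a confining potential and breaks chiral symmetry [1], is the usual testing ground.

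In four dimensions the ladder SDE is a differential equation. Fukuda and Kugo [2] used this to argue that the fermion pole is absent, and Atkinson and Blatt [3] found complex branch points. In three dimensions the kernel is logarithmic and the evidence has been numerical. Maris [4] located a complex pair of singularities for $m=0$. He left open whether there are more and what happens in other gauges. Allen and Burden [5] obtained real poles from fits at larger $m$ in Feynman gauge, but expected that the true singularities never reach the real axis. Oscillating Schwinger functions were later computed in several gauges [6].

Šauli and Batiz [7] integrated directly over real Minkowski momenta, which gives their Temporal Euclidean (TE) equation. Their numerical solution has no Källén-Lehmann representation. It has no real pole, except possibly at very small $\kappa=e^2/m$, and they concluded that the Wick rotation fails. Recent studies of the corresponding question in four dimensions are also numerical [8, 9], while the existence theorem of [10] concerns Euclidean momenta. We know of no proof of any of the above statements in QED2+1.

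Here we give proofs, with no lower limit on $\kappa$. We define the Minkowski propagator as the analytic continuation of the Euclidean one, which is introduced in Section II. In Section III we show that the continuation obeys a first-order differential equation. In Section IV we exclude real singularities, first in Landau gauge, then in other gauges and with vacuum polarization. In Section V we determine the type of the complex singularities, count them for $\kappa\le1$, and compare with perturbation theory and with the TE equation. Section VI concludes.

## II. Fermion SDE in ladder approximation

We use four-component spinors, a parity-even mass $m\ge0$, a bare vertex and a bare photon. The inverse Euclidean propagator is $i\gamma\cdot p\,A+B$. In Landau gauge $A=1$ and

$$B=m+\lambda K[\sigma_E],\qquad \sigma_E(k)=s(k,B)\equiv\frac{B}{k^2+B^2},\qquad \lambda=\frac{e^2}{2\pi},\tag{2.1}$$

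$$K[\phi](p)=\frac1{2\pi^2}\int\frac{d^3k\;\phi(k)}{|\mathbf p-\mathbf k|^2}=\frac1\pi\int_0^\infty dk\,\frac kp\ln\left|\frac{k+p}{k-p}\right|\phi(k).\tag{2.2}$$

We set $\lambda=1$ in all derivations and restore $e^2$ in the results. By a solution of (2.1) we mean a bounded, continuous, positive and non-increasing $B$. Our results hold for every such solution.

A solution exists for each $m\ge0$, by standard monotone iteration [11]. Take $B_-=m$ if $m>0$, and $B_-=1/(8k^2+2)$ if $m=0$. Since $K[(k^2+\frac14)^{-2}]=(p^2+\frac14)^{-1}$, this is a subsolution. Put $c^2=\inf(k^2+B_-^2)$ and

$$B_+=m+K[\min(1/c,\,1/k,\,L/k^2)].$$

For large $L$ we have $B_+\le m+O(\ln L)\le L$, so $B_+$ is a supersolution above $B_-$. Because $K=(-\Delta)^{-1/2}$, Eq. (2.1) is equivalent to

$$B-m=\big[(-\Delta)^{1/2}+c^{-2}\big]^{-1}\big[s(k,B)+c^{-2}(B-m)\big].$$

The last bracket increases with $B\ge B_-$ and decreases with $k$. The resolvent is a convolution with a positive, radially decreasing function. Hence the iterates starting from $B_-$ are non-increasing in $k$, stay below $B_+$, and increase to a solution.

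Monotonicity of $B$ gives $\sigma_E\,dk\le d\arctan(k/B)$, so

$$M_0\equiv B(0)=m+\frac2\pi\int_0^\infty\sigma_E\,dk\le m+1.\tag{2.3}$$

## III. Direct continuation to Minkowski space

Let $z=x+ip$, where $z^2$ is the squared Minkowski momentum. Euclidean momenta are $z=ip$ and timelike ones are $z=t>0$. We write $M(z)$ for the mass function, so that $M(ip)=B(p)$, and define

$$y=M-z,\qquad b=M+z,\qquad \sigma=\frac{M}{M^2-z^2}=\frac1{2y}+\frac1{2b}.$$

As $z\to ip$ from the right, with $p>0$,

$$\frac2\pi\arctan\frac zk\to\frac i\pi\ln\left|\frac{k+p}{k-p}\right|+\theta(p-k).\tag{3.1}$$

On the Euclidean axis Eq. (2.1) therefore reads

$$M(z)=\bar h(z)+\frac1z\int_0^z\zeta\,\sigma(\zeta)\,d\zeta,\qquad \bar h(z)=m+\frac2\pi\int_0^\infty dk\,\sigma_E(k)\frac kz\arctan\frac zk.\tag{3.2}$$

The function $\bar h$ is fixed by the Euclidean solution. It is analytic for $x>0$ and continuous for $x\ge0$.

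We now read (3.2) as a Volterra equation for $M$. Picard iteration solves it in a small closed right half-disc about any point of the Euclidean axis. At the origin one writes the last term as $z\int_0^1v\,\sigma(vz)\,dv$. The solution is analytic inside the half-disc, and by uniqueness it equals the real function $B$ on the axis. By Schwarz reflection, $M$ is analytic and even near the whole Euclidean axis.

Differentiating (3.2) gives our basic equation,

$$(zM)'=h(z)+\frac{zM}{M^2-z^2},\qquad h(z)=m+\frac2\pi\int_0^\infty\frac{k^2\sigma_E(k)}{k^2+z^2}\,dk.\tag{3.3}$$

It holds for every continuation of $M$ within $x>0$. We need two consequences.

**Large momenta.** For $|z|=R$ and $x\ge0$, the power series of $\arctan$ gives

$$|\bar h-m|\le B(R)-m+\frac1R\int_0^Rk\sigma_E\,dk\to0\qquad(R\to\infty).$$

Continue $M$ from $iR$ along the arc $|z|=R$. While $|M|\le R/2$ we have $|z\sigma|\le2/3$, so $|M-\bar h|$ grows by at most $\pi/3$ over a quarter circle. Thus, for some $R_0$, $M$ has a bounded analytic continuation to $|z|>R_0$, $0\le\arg z\le\pi/2$. We call it the *outer branch*. On it $\sigma=O(z^{-2})$.

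**Type of singularities.** This is Painlevé's classical argument [12]. Let $M$ be analytic along a segment ending at $z_0$, with $\operatorname{Re}z_0>0$. It stays bounded, because $|M'|$ grows at most linearly for large $M$. If it has a limit point other than $\pm z_0$, Cauchy's existence theorem makes it regular at $z_0$.

Suppose instead that $y\to0$ along a sequence. Near $(z,y)=(z_0,0)$, Eq. (3.3) says that $y'-1/(2y)$ is holomorphic in $(z,y)$. The equation for $z(y)$ is then regular, with solutions $z=\text{const}+y^2+O(y^3)$. Our solution lies on one of these curves and stays on it as $z\to z_0$, so the constant is $z_0$. The same reasoning applies to $b$. At any singular point, therefore,

$$\sigma=\pm\frac{1}{2\sqrt{z-z_0}}+\text{a convergent power series in }\sqrt{z-z_0}.\tag{3.4}$$

In particular, poles never occur.

## IV. Solutions for timelike momenta

### A. Landau gauge

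*For all $e^2>0$ and $m\ge0$, the mass function continues analytically along the whole timelike axis. It is real there and satisfies*

$$M^2(t)-t^2>\frac{e^2}{4\pi}\,t,\qquad \lim_{t\to\infty}\,[M(t)-t]=\frac{e^2}{8\pi}.\tag{4.1}$$

To prove this, put $F=M^2-t^2$, so that $F(0)>0$. Equation (3.3) gives

$$F'=\frac{2Mh}{t}-\frac{2M^2}{t}+\frac{2M^2}{F}-2t.$$

At a first point where $F=t/2$, we would have $M>0$ and $F'=1+2Mh/t>1/2$. This is impossible, so $F>t/2$ throughout. By Section III no singularity is met.

For large $t$, Eq. (3.3) becomes $y'=1/(2y)-2-y/t+O(1/t)$, uniformly in $y>0$. Hence $y\to1/4$. The limit shows that the constant $e^2/4\pi$ in (4.1) is optimal.

The mechanism is that the term $1/(2y)$ repels $M$ from the mass shell, however small the coupling.

### B. Other covariant gauges

For $\xi\ge0$ the Euclidean equations are [5, 7]

$$B=m+\Big(1+\frac\xi2\Big)K[\sigma_s],\qquad A=1+\frac{\xi}{2\pi p^2}\int_0^\infty dk\,k^2\sigma_v\left[\frac{k^2+p^2}{2kp}\ln\left|\frac{k+p}{k-p}\right|-1\right],$$

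where $(\sigma_s,\sigma_v)=(B,A)/(k^2A^2+B^2)$.

*Every bounded continuous solution with $A,B>0$ continues analytically along the whole timelike axis, and $B>tA$ there.*

We regard $A$ and $B$ as functions of $z$, and in this subsection put $y=B-zA$, $b=B+zA$. Using (3.1) we find

$$B=\bar B+\frac{2+\xi}{2z}\int_0^z\zeta\sigma_s\,d\zeta,\qquad A=\bar A+\frac{\xi}{4z^3}\int_0^z\zeta(\zeta^2+z^2)\sigma_v\,d\zeta.$$

Here $\bar B$ is $\bar h$ with $\sigma_E$ replaced by the Euclidean $(1+\xi/2)\sigma_s$, and

$$\bar A=1+\frac{\xi}{2\pi z^2}\int_0^\infty dk\,k^2\sigma_v(k)\left[1-\frac{k^2-z^2}{kz}\arctan\frac zk\right],$$

again with the Euclidean $\sigma_v$. Local analyticity follows as in Section III. On the timelike axis $\bar A\ge1$, so $A\ge1$ and $b>2t$ as long as $y>0$. Subtracting the two equations gives

$$y(t)=\bar B-t\bar A+\frac1{8t^2}\int_0^t d\zeta\left[\frac{4\zeta t-\xi(t-\zeta)^2}{y(\zeta)}+\frac{4\zeta t+\xi(t+\zeta)^2}{b(\zeta)}\right].\tag{4.2}$$

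Suppose $y>0$ on $[0,T)$, and let $I(t)=\int_0^td\zeta/y$. The coefficient of $1/y$ is positive when $\zeta$ and $t$ are near $T$. Hence $y\ge c_1I-c_2$ near $T$, with $c_1>0$. If $I$ diverged, then $y\to\infty$ and $I$ would converge. So $I$ is bounded, and with it $A$ and $B$.

Differentiating (4.2) now gives $y'=1/(2y)+O(1)$, with a leading term independent of $\xi$. Thus $y$ stays away from zero and the solution continues past $T$. The case $\xi=1$ confirms the expectation of [5].

### C. Vacuum polarization

We now keep $A=1$, as in [1, 4], and replace $1/q^2$ in the three-dimensional integral (2.2) by

$$D(q)=\int\frac{d\rho(\mu)}{q^2+\mu^2},\qquad \rho\ge0,\quad\int d\rho=1.$$

Let $B$ be any bounded, continuous, positive solution, and define

$$J=\frac2\pi\int_0^\infty D(q)\,dq=\int\frac{d\rho(\mu)}{\mu}.$$

*If $J=\infty$, then $M$ is analytic and $M(t)>t$ on the whole timelike axis, for all $e^2$ and $m$. If $J<\infty$ and $e^2(1/m+2J)<2\pi/3$, the propagator diverges at a real mass.*

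Put $g=h-m$, with $h$ defined as in (3.3). The angular integration gives $(pB)'=m+\int d\rho\,\operatorname{Re}g(\mu+ip)$. Define

$$G(z)=g(-z)\quad(x\le0),\qquad G(z)=g(z)+2z\sigma(z)\quad(x\ge0).$$

The two expressions agree at $x=0$ by the Plemelj formula. For $u=zM$ the SDE becomes

$$u'=\Psi(z)\equiv m+\frac12\int d\rho(\mu)\,[g(z+\mu)+G(z-\mu)].\tag{4.3}$$

We first check that solving (4.3) along horizontal lines gives the analytic continuation. The Fourier transform of $D$ is at most $1/(4\pi r)$. In terms of Sobolev spaces, $\sigma_E\in H^n(\mathbb R^3)$ therefore implies $\nabla B\in H^n$, and then $\sigma_E\in H^{n+1}$. So $B$ is smooth, and $g$ is smooth up to $x=0$.

The function $z\sigma$ is Lipschitz in $(z,u)$ while $M$ is bounded and away from $\pm z$. Hence the Volterra equation $u(x+ip)=ipB(p)+\int_0^x\Psi\,dx'$ has a Lipschitz solution near any real interval $[0,t]$ on which $y>0$. Since (4.3) also holds along the Euclidean axis, $\bar\partial u=\int_0^x\bar\partial\Psi\,dx'$. Moreover,

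$$|\bar\partial\Psi(z)|\le \text{const}\int_{\mu\le x}d\rho\,|\bar\partial u(z-\mu)|.$$

Gronwall's lemma gives $\bar\partial u=0$, so $u$ is analytic.

On the timelike axis,

$$\Psi(t)=m+\frac12\int d\rho\,[g(t+\mu)+g(|t-\mu|)]+\int_{\mu\le t}d\rho\,(t-\mu)\,\sigma(t-\mu).\tag{4.4}$$

Let $y>0$ on $[0,T)$ and put $Y=ty$. Then $\Psi>0$ and $Y'=\Psi-2t\ge-2T$, so $Y$ has a limit in $[0,\infty]$ at $T$. If the limit is not zero, then $\sigma$ and $\Psi$ are bounded and the solution continues.

If the limit is zero, then $Y\le2T(T-t)$. Thus $t\sigma\ge t^2/(2Y)\ge c_3/(T-t)$ for $t\ge T/2$, with $c_3>0$. For $J=\infty$ this gives

$$\Psi(t)\ge c_3\int_{\mu\le T/4}\frac{d\rho(\mu)}{T-t+\mu}\to\infty\qquad(t\to T).$$

Then $Y$ increases near $T$, a contradiction. This proves the first statement.

For the second, let $\epsilon=1/m+2J<1/3$. On the real axis $|g'|\le\sup\sigma_E\le1/m$. As long as $y>0$ and $|M'|\le1/2$, we have $y(t-\mu)\ge\mu/2$, so $\sigma(t-\mu)\le2/\mu$. Equation (4.4) then gives $|\Psi-M_0|\le\epsilon t$, and hence

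$$|M'|=|\Psi-M|/t\le3\epsilon/2<1/2.$$

The bound therefore persists, and $y$ reaches zero at some $t\le2M_0$.

Any photon with a massless pole has $J=\infty$. So does the screened photon $D=1/(q^2+\alpha q)$, for which $d\rho=2\alpha\,d\mu/[\pi(\mu^2+\alpha^2)]$. In the screened case the singularities found in [4] were almost real. We see that they are never exactly real, although the potential does not confine.

In Sections IV A and IV B, and here for $J=\infty$, the discontinuity across the timelike axis vanishes. A Källén-Lehmann representation is thus impossible, whatever the sign of its weight.

## V. Inequivalence of Minkowski, Euclidean and Temporal Euclidean spaces

We return to Eq. (2.1).

### A. Failure of the Wick rotation

*For all $e^2>0$ and $m\ge0$, the propagator is not analytic in the quadrant swept by the Wick rotation. Its singularities nearest to the Euclidean axis are finitely many branch points $x_*\pm ip_j$, with $p_j>0$. The Schwinger function obeys*

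$$\Delta(\tau)\equiv\int\frac{dp}{2\pi}e^{-ip\tau}\sigma_E=\sqrt{\frac{2}{e^2\tau}}\;e^{-x_*\tau}\Big[\sum_j\varepsilon_j\sin p_j\tau+O(1/\tau)\Big],\qquad\varepsilon_j=\pm1.\tag{5.1}$$

If $\sigma$ were analytic in the open quadrant, so would be $M$, by (3.2). The timelike solution would then coincide with the outer branch. But the former exceeds $t$ and the latter is bounded.

Hence the widest strip $|x|<x_*$ in which $M$ is analytic is finite. It has $x_*>0$ by Section III. Its edge must contain singular points. They lie in $|z|\le R_0$, they are isolated by (3.4), and none is real by (4.1).

Inside the strip, near $z_j=x_*+ip_j$, we have $\sigma\simeq i\varepsilon_j/(2\sqrt{z_j-z})$. We shift the contour in $\Delta=\int e^{-z\tau}\sigma\,dz/(2\pi i)$ slightly past $x_*$, around short horizontal cuts. By Watson's lemma, $z_j$ contributes

$$\tfrac i2\varepsilon_j(\pi\tau)^{-1/2}e^{-z_j\tau}\,[1+O(1/\tau)].$$

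Adding the complex conjugate gives (5.1).

The sum in (5.1) is a nonzero almost periodic function of zero mean. So $\Delta$ changes sign infinitely often. The same argument applies to the vector part $\sigma/M$, and reflection positivity is violated.

### B. Proof that there is exactly one pair for $e^2\le m$

*For $e^2\le m$ there is a point $z_*=x_*+ip_*$, with $x_*\ge m$ and $p_*>0$, such that the propagator is analytic in the half-plane $x>0$ cut along $z_*+[0,\infty)$ and $\bar z_*+[0,\infty)$. Both end points are branch points of the form (3.4). The sum in (5.1) is the single term $+\sin p_*\tau$.*

In our units $m\ge2\pi$, and we use only $m\ge6$. We follow $M$ along each horizontal line, starting from the Euclidean axis, and show that exactly one line with $p>0$ meets a singularity. A prime now denotes $d/dx$.

**1. The strip $|x|<m$.** For a unit vector $\mathbf n$ let $z_q^2=-(\mathbf q-iz\mathbf n)^2$. Then $|\operatorname{Re}z_q|\le|x|$, and (2.1) continues to

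$$M(z)=m+\frac1{2\pi^2}\int\frac{d^3q}{q^2}\,\sigma(z_q),\qquad|x|<x_*.$$

So $\operatorname{Re}\sigma>0$ on a strip implies $\operatorname{Re}M\ge m$ on it. Conversely, $\operatorname{Re}M>|x|$ implies $\operatorname{Re}\sigma>0$. Since $M$ is uniformly continuous on closed substrips, both properties spread to $|x|<\min(m,x_*)$. At a singular point $|\operatorname{Re}M|=x_*$. Therefore $x_*\ge m$, and

$$\operatorname{Re}M\ge m,\qquad\operatorname{Re}\sigma>0,\qquad|\sigma|\le\frac m{m^2-x^2}\qquad(|x|<m).\tag{5.2}$$

Write $h=M_0-zH$, where

$$H=\frac{2z}\pi\int_0^\infty\frac{\sigma_E\,dk}{k^2+z^2}=2\int_0^\infty\Delta(\tau)e^{-z\tau}d\tau.$$

The first form shows that $\operatorname{Re}H>0$. For $|x|<m$, $\Delta(\tau)\cosh x\tau$ is the Fourier transform of the positive function $\operatorname{Re}\sigma(x+ip)$. Its modulus is thus at most $\Delta(0)$, and $\Delta(0)\le1/2$ by (2.3). The second form then gives $|H|\le\pi/(2m)$ for all $x\ge0$.

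With $N=M-M_0$, Eq. (3.3) becomes

$$N'=-N/z-H+\sigma,\qquad\text{so that}\qquad|N|'\le|H|+|\sigma|.\tag{5.3}$$

**2. The range $0\le x\le m-2$.** Here $|\sigma|+|H|\le3/10+\pi/12<2/3$. Integrating $(zN)'=z(\sigma-H)$ along rays gives $|N/z|<1/3$, and hence $|M'|<1$. Integrating vertically from the real axis, we get $\operatorname{Im}y<0$ for $p>0$. Equations (2.3), (5.2) and (5.3) also give

$$|N|\le1+\frac{\pi(m-2)}{2m}+\frac12\ln(m-1)\le m-3.\tag{5.4}$$

**3. The range $x\ge m-2$.** We claim that

$$|N|\le x+1,\qquad\text{and hence}\qquad\operatorname{Re}b\ge m-1.\tag{5.5}$$

While $|N|\le x+2$ we have $\operatorname{Re}b\ge4$. At points with $|y|\ge1$ this gives $|N|'\le\pi/12+1/2+1/8<1$, so $|N|-x$ decreases there. By (5.4), $|N|\le x-1$ up to the first point with $|y|\le1$.

At that point $|z-M_0|=|N-y|\le x$. This inequality persists, since $|z-M_0|-x$ does not increase. Thus $|N|\le x+1$ at all later points with $|y|\le1$, and (5.5) follows. The argument also applies to either continuation past a branch point. In particular, only zeros of $y$ can be singular.

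Since $|1/z-1/(2x)|=1/(2x)$, we have $-\operatorname{Re}(N/z)\le(|N|-\operatorname{Re}N)/(2x)$. With $y_1=\operatorname{Re}y$, Eqs. (5.3) and (5.5) give

$$y_1'\le-\frac9{10}+\frac{m+2-y_1}{2x}+\operatorname{Re}\frac1{2y}.\tag{5.6}$$

At $x=m-2$ we have $y_1\le m$, by (5.4). The right side of (5.6) is negative at $y_1=m$, so $y_1\le m$ from then on.

Next, for $p>0$, the inequality $\operatorname{Im}y<0$ persists as long as $y_1>0$. At a first point where $y$ is real we would have $p=\operatorname{Im}N\le x+1$, so $\arg z<\pi/3$. There

$$\operatorname{Im}y'=\operatorname{Im}\frac{m-y}z+\operatorname{Im}\frac{h-m}z+\operatorname{Im}\frac1{2b}.$$

The first term is not positive, because $y\le m$. The second is negative, because $0<\arg[z(k^2+z^2)]<\pi$. The third is negative, because $\operatorname{Im}b=2p$. So $\operatorname{Im}y$ cannot reach zero from below.

**4. Two traps for $x\ge m$.** The right side of (5.6) is at most $-3/20$ when $-1\le y_1\le0$ and $y\ne0$. A solution that reaches $y_1\le0$ with $y\neq0$ therefore moves into $y_1<0$, stays there, and remains regular.

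The second trap is the disc $|\omega|<1$, where $\omega=3y-1$. It is the set on which $\operatorname{Re}[1/(2y)]>3/4$. Equation (3.3) reads

$$y'=-\frac\omega{2y}-\frac\omega{3z}+E,\qquad E=\Big(\frac mz-\frac12\Big)+\frac{h-m}z-\frac{z+2y}{6zb}.$$

The first term of $E$ has modulus at most $1/2$. The second is the Laplace transform of the positive function $\frac2\pi\int\sigma_E(1-\cos k\tau)\,dk$, so its modulus is at most $(h(x)-m)/x\le1/x$. The third has modulus at most $1/(6x)$, because $|y|\le|z|$ in the disc. Thus $|E|\le25/36$ and

$$\tfrac13|\omega|'\le-\tfrac34|\omega|+\tfrac{25}{36}.$$

So $|\omega|$ cannot approach 1. The solution stays in the disc and remains regular.

A solution that is regular for all $x$ must enter one of the traps. Otherwise $y_1>0$ always, while (5.6) gives $y_1'\le-3/20+(m+2)/(2x)$, which is impossible.

**5. Counting.** Call a line *lower* if it enters the disc at some $x>m$, and *upper* if it enters $y_1<0$. These conditions define disjoint open sets of $p$, and every other line meets a singularity. The line $p=0$ is lower, because $y\to1/4$. Lines with $p>R_0$ are upper, because the outer branch is bounded. So a singular line exists.

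Let $z_0$ be the first singular point on such a line. Before it $y_1>0$, so $\operatorname{Im}y<0$ by step 3. This fixes the sign in (3.4):

$$y\simeq-i\sqrt{z_0-z}.$$

Just to the right of $z_0$ this gives $y\simeq+\sqrt{|z-z_0|}$ below the line and $y\simeq-\sqrt{|z-z_0|}$ above it. The first value lies in the disc and the second has $y_1<0$.

Every singular line is therefore isolated, with lower lines just beneath it and upper lines just above it. The lines between two consecutive singular lines would have to be of both kinds. Hence there is exactly one singular line, and $\varepsilon=+1$. This completes the proof.

### C. Comparison with perturbation theory

*As $\kappa\to0$, the branch point lies at*

$$z_*=m+\frac{e^2}{4\pi}\Big[\ln\frac{8\pi m}{e^2}+i\pi+O(\sqrt\kappa\,\ln^2\kappa)\Big].\tag{5.7}$$

In our units the limit is $m\to\infty$. Put $\delta=\ln^2m/\sqrt m$ and $t_1=m-\sqrt m$. For $0\le t\le t_1$, Eqs. (2.3) and (5.4) give

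$$h=m+\frac m{m+t}+O(1/m),\qquad\sigma=\frac m{m^2-t^2}\Big[1+O\Big(\frac{\ln m}{\sqrt m}\Big)\Big].$$

Integrating (3.3), we recover the one-loop result

$$M(t_1)=m+\frac m{2t_1}\ln\frac{m+t_1}{m-t_1}+O(\delta).$$

At $t_1$, therefore,

$$Q\equiv z+y+\tfrac12\ln(2y-1)=m+\tfrac12\ln4m+O(\delta).\tag{5.8}$$

Now take $y$ as the independent variable. Let it decrease along the real axis to 1, and then follow the lower half of the circle $|2y-1|=1$ to 0. By (5.3),

$$\frac{dz}{dy}=\frac{2y}{1-2y+2yr},\qquad r=-\frac Nz-H+\frac1{2b}.$$

On this path $|2y/(2y-1)|\le2$, so $dQ/dy=O(r)$. While $Q$ stays within 1 of its initial value, $N=O(\ln m)$ and $r=O(\ln m/m)$. The path has length $O(\sqrt m)$, so (5.8) holds along all of it. At its end $\ln(2y-1)=-i\pi$, which gives the value (5.7).

The end point is indeed $z_*$. On the edges of the cuts $y$ lies in one of the two traps, and the semicircle meets neither. So the path stays in the cut plane, where $y$ vanishes only at $z_*$ and $\bar z_*$.

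Thus the real one-loop threshold splits into two branch points, each at distance $e^2/4$ from the axis to leading order. Equation (5.8) with $\ln 2y$ in place of $\ln(2y-1)$ was proposed heuristically in [5]. That form is the limit $y\gg1$, which does not cover the branch points.

### D. The Temporal Euclidean equation

In Landau gauge the equation of [7] for timelike momenta is

$$B=m+i\lambda K\Big[\frac B{k^2-B^2}\Big].\tag{5.9}$$

The real function (4.1) does not solve it.

*For $\kappa\le\pi/2$, Eq. (5.9) has a solution with real $B(0)$, a real threshold and a positive spectral weight. It is a boundary value of the Euclidean solution with $e^2$ replaced by $-e^2$.*

Here $m\ge4$. Since $K[(k^2+m^2/4)^{-1}]\le2/m$, the map $B\mapsto m-K[s(k,B)]$ is a contraction of the set $m/2\le B\le m$. If $s(k,B)=\int d\varrho(\mu)/(k^2+\mu^2)$ with $\varrho\ge0$, the next iterate is

$$m-\int_0^\infty\frac{\varrho([0,\nu])\,d\nu}{p^2+\nu^2}.\tag{5.10}$$

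This is positive, and hence a complete Bernstein function of $p^2$.

We use the following facts from [13]. If $f\not\equiv0$ is a complete Bernstein function of $p^2$, so is $p^2/f$. The reciprocal of such a function is a Stieltjes function, and finite pointwise limits of Stieltjes functions are Stieltjes. Since $s=1/(B+p^2/B)$, the iteration starting from $B=m$ converges to a solution with a positive weight $\varrho$. Denote its continuation by $\tilde M$, $\tilde\sigma$.

Section III applies with either sign of the coupling, apart from a factor $i$ in (3.4). So the threshold $t_0=\min\operatorname{supp}\varrho$ is positive, $\tilde\sigma=O(|z-t_0|^{-1/2})$ near it, and $\tilde\sigma=O(z^{-2})$ at infinity. When $z$ approaches $t>t_0$ from below, (5.10) shows that $\operatorname{Im}\tilde M$ stays above a positive constant. Hence there is no other singularity on the lower edge of the cut.

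Scaling $k=pv$ in (2.2) and continuing to the fourth quadrant with $p=iz$, we obtain

$$\tilde M(z)=m-\frac{iz}\pi\int_0^\infty dv\,v\ln\left|\frac{v+1}{v-1}\right|\tilde\sigma(vz).$$

The bounds just given allow the limit $z\to t-i0$ by dominated convergence. The result is (5.9).

Reference [7] reports a complex $B(0)$ for $\kappa\gtrsim0.019$. We do not exclude such further solutions. But for $\kappa\le\pi/2$, Eq. (5.9) alone does not imply confinement.

## VI. Summary and conclusions

The continuation of the ladder SDE of QED2+1 is governed by the first-order equation (3.3). At every coupling, including the chiral limit, the electron has no mass shell and no spectral representation. Complex square-root branch points obstruct the Wick rotation and violate reflection positivity. The absence of a mass shell holds in all gauges $\xi\ge0$. With a dressed photon and $A=1$, it holds at all couplings exactly when $\int_0^\infty D\,dq$ diverges.

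For $e^2\le m$ there is exactly one pair of branch points on the cut plane. For $e^2>m$ we have shown only that the leading pairs are finite in number, and the full count remains open. All results concern the bare vertex. Numerical work in QCD indicates that a dressed vertex can change the analytic structure [8, 9], so they should not be read as statements about the untruncated theory.

## References

[1] T. Appelquist, D. Nash and L. C. R. Wijewardhana, Phys. Rev. Lett. **60**, 2575 (1988).

[2] R. Fukuda and T. Kugo, Nucl. Phys. B **117**, 250 (1976).

[3] D. Atkinson and D. W. E. Blatt, Nucl. Phys. B **151**, 342 (1979).

[4] P. Maris, Phys. Rev. D **52**, 6087 (1995), hep-ph/9508323.

[5] T. W. Allen and C. J. Burden, *Positronium states in QED3*, hep-th/9512168.

[6] A. Bashir, A. Raya and S. Sánchez-Madrigal, *Chiral symmetry breaking and confinement beyond rainbow-ladder truncation*, arXiv:1108.4748.

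[7] V. Šauli and Z. Batiz, *Chiral symmetry breaking and confinement in Minkowski space QED2+1*, arXiv:1006.0612; see also arXiv:0911.0275.

[8] J. M. Pawlowski and J. Wessely, *The causal structure of the quark propagator*, arXiv:2412.12033.

[9] R. Alkofer, M. N. Ferreira, A. S. Miramontes, J. M. Morgado and J. Papavassiliou, *Real poles with opposite-sign residues in the non-perturbative quark propagator*, arXiv:2606.28212.

[10] A. Roberts, *Existence of decreasing Nambu solutions to the rainbow ladder gap equation of QCD by cone compression*, arXiv:2601.11752.

[11] H. Amann, SIAM Rev. **18**, 620 (1976).

[12] E. Hille, *Ordinary Differential Equations in the Complex Domain* (Wiley, 1976), Ch. 3.

[13] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, 2012), Chs. 2, 6 and 7.
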